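\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Convex integrals without upper growth]{Optimal H\"older regularity for convex variational integrals without upper growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal global regularity of minimizers of $\int_\Omega F(\nabla u)$ on convex domains in $\R^n$ when $F$ is only known to be convex with $F(\xi)\ge|\xi|^p$. For Lipschitz boundary data the best H\"older exponent is $\frac{p-1}{n+p-2}$, which improves the exponent $\frac{p-1}{n+p-1}$ of Bousquet, Mariconda, and Treu. For uniformly convex $F$ it is $\frac2{n+1}$. We also show that H\"older data of finite energy always admit a H\"older continuous minimizer if and only if $p>n-1$.
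\end{abstract}

\maketitle

\section{Introduction}

The basic problem of the scalar calculus of variations is to minimize
\begin{equation}\label{eq:main}
I(u)=I(u;\Omega):=\int_\Omega F(\nabla u)\,dx\quad\text{among all }u\in W^{1,1}(\Omega)\text{ with }u=\phi\text{ on }\partial\Omega .
\end{equation}
In this article $\Omega\subset\R^n$, $n\ge2$, is bounded, open, and convex. The Lagrangian $F:\R^n\to\R$ is convex and, for some $p>1$,
\begin{equation}\label{eq:coercive}
F(\xi)\ge|\xi|^p\qquad\text{for all }\xi\in\R^n .
\end{equation}
We call $F$ \emph{uniformly convex} if, in addition,
\begin{equation}\label{eq:uc}
p=2\quad\text{and}\quad \xi\mapsto F(\xi)-|\xi|^2\text{ is convex}.
\end{equation}
The constants in these conditions are only a normalization, since minimizers do not change when we multiply $F$ by a positive number or add an affine function. We assume no upper bound, doubling property, symmetry, or differentiability of $F$.

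If some competitor in \eqref{eq:main} has finite energy, there are a largest and a smallest minimizer. We call these two \emph{extremal}. For strictly convex $F$ the minimizer is unique, hence extremal.

Without an upper bound on $F$ the De Giorgi--Nash--Moser theory is not available, and regularity has to come from the boundary datum. The Hilbert--Haar theory yields Lipschitz minimizers under the bounded slope condition, but that condition forces $\phi$ to be affine on every flat part of $\partial\Omega$. General Lipschitz data were treated by Bousquet, Mariconda, and Treu \cite{BMT08} and by Mariconda and Treu \cite{MT09}, who obtained H\"older continuity on $\overline\Omega$ with the exponent
\[
\frac{p-1}{n+p-1}.
\]
For less regular data, \cite{BMT08} provides continuity. To our knowledge these results have not been improved in this generality.

Several questions remain. Is this exponent optimal? Must it deteriorate with the dimension, although harmonic functions with the same data are H\"older continuous of every order below one? Do smooth data give Lipschitz minimizers, and do H\"older data give H\"older minimizers?
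\smallskip

\textbf{Goal:} We answer these questions. In particular, we identify the best modulus of continuity that holds for all convex domains and all Lagrangians satisfying \eqref{eq:coercive}, for Lipschitz or smoother data.
\smallskip

A \emph{gauge} is a convex, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $\phi:\partial\Omega\to\R$ is \emph{$\omega$-regular} with constant $L$ if for every $z\in\partial\Omega$ there is $\zeta_z\in\R^n$ with $|\zeta_z|\le L$ and
\begin{equation}\label{eq:data}
|\phi(y)-\phi(z)-\zeta_z\cdot(y-z)|\le L\,\omega(|y-z|)\qquad\text{for all }y\in\partial\Omega .
\end{equation}
Lipschitz data correspond to $\omega(t)=t$, and restrictions of $C^{1,\beta}$ functions satisfy \eqref{eq:data} with $\omega(t)=t^{1+\beta}$. Every $\omega$-regular datum is Lipschitz, so minimizers exist. For $\kappa>0$ we set
\begin{equation}\label{eq:sigma}
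\sigma_\kappa(t):=\inf_{0<\rho\le1}\big(\omega(\rho)+t\rho^{-\kappa}\big).
\end{equation}

\begin{theorem}\label{th:main}
Let $F$ be convex and satisfy \eqref{eq:coercive}. Assume that
\begin{enumerate}
\item[(1)] $\kappa=\frac{n-1}{p-1}$, or
\item[(2)] $F$ is uniformly convex and $\kappa=\frac{n-1}2$.
\end{enumerate}
Let $\phi$ be $\omega$-regular with constant $L$. Then each extremal minimizer $u$ of \eqref{eq:main} is continuous on $\overline\Omega$, equals $\phi$ on $\partial\Omega$, and satisfies
\[
|u(x)-u(y)|\le C\sigma_\kappa(|x-y|)\qquad\text{for all }x,y\in\overline\Omega .
\]
The constant $C$ depends only on $n$, $p$, $\diam\Omega$, $L$, $\omega$, and the maximum of $F$ on a ball whose radius is determined by these quantities.
\end{theorem}

If $\omega(t)=t^\gamma$ and $t\le1$, then $t^{\gamma/(\gamma+\kappa)}\le\sigma_\kappa(t)\le2t^{\gamma/(\gamma+\kappa)}$. This gives the following exponents.

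\begin{corollary}\label{cor:main}
The extremal minimizers belong to $C^{0,\alpha}(\overline\Omega)$, where
\begin{enumerate}
\item[(a)] $\alpha=\dfrac{p-1}{n+p-2}$ if $\phi$ is Lipschitz;
\item[(b)] $\alpha=\dfrac{(1+\beta)(p-1)}{(1+\beta)(p-1)+n-1}$ if $\phi\in C^{1,\beta}_{\rm loc}(\R^n)$ with $0<\beta\le1$;
\item[(c)] $\alpha=\dfrac2{n+1}$ if $\phi$ is Lipschitz and $F$ is uniformly convex.
\end{enumerate}
\end{corollary}

The exponent in (c) is twice the one that \cite{BMT08,MT09} give for $p=2$.

\begin{remark}\label{rem:all}
Non-extremal minimizers are covered as follows.
\begin{enumerate}
\item[(i)] Every minimizer lies between the extremal ones. It therefore satisfies $|u(x)-\phi(z)|\le C\sigma_\kappa(|x-z|)$ for all $z\in\partial\Omega$ and almost all $x\in\Omega$.
\item[(ii)] Suppose, as in \cite{MT09}, that the segments on which $F$ is affine have bounded length. If $u_1,u_2$ are minimizers, then $F$ is affine on $[\nabla u_1(x),\nabla u_2(x)]$ for almost every $x$, so $u_1-u_2$ is Lipschitz. Since $t\le\sigma_\kappa(t)$, Theorem \ref{th:main} then holds for all minimizers, with $C$ also depending on that length. The same goes for Theorem \ref{th:holder} below.
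\end{enumerate}
\end{remark}

The modulus in Theorem \ref{th:main} cannot be improved by any factor that tends to zero.

\begin{theorem}\label{th:sharp}
Assume that $B_1(0)\cap\{x_n>0\}\subset\Omega\subset\{x_n>0\}$. Let $p>1$, let $\omega$ be a gauge, and let $\iota:(0,1)\to(0,\infty)$ satisfy $\iota(t)\to0$ as $t\to0$. There is a strictly convex $F$ satisfying \eqref{eq:coercive} such that the minimizer with datum $\phi(x)=\omega(|x|)$ obeys
\begin{equation}\label{eq:sharp}
\limsup_{t\to0+}\frac{u(te_n)-u(0)}{\iota(t)\,\sigma_\kappa(t)}=\infty
\end{equation}
with $\kappa=\frac{n-1}{p-1}$. If $\omega(t)=t$ and $p=2$, there is also a uniformly convex $F$ for which \eqref{eq:sharp} holds with $\kappa=\frac{n-1}2$.
\end{theorem}

Taking $\iota(t)=1/\log(e/t)$, we see that all three exponents in Corollary \ref{cor:main} are optimal, for all admissible $n$, $p$, and $\beta$. The domain may be smooth. Since the datum $|x|^2$ is allowed, even polynomial data guarantee no exponent above $\frac{2(p-1)}{2p+n-3}$.

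Below the Lipschitz class the answer depends on $p$.

\begin{theorem}\label{th:holder}
Let $p>n-1$ and $\gamma\in(0,1)$. There is $\alpha=\alpha(n,p,\gamma)>0$ with the following property. If $F$ is convex and satisfies \eqref{eq:coercive}, and $\phi\in C^{0,\gamma}(\partial\Omega)$ is the trace of a function of finite energy, then the extremal minimizers of \eqref{eq:main} belong to $C^{0,\alpha}(\overline\Omega)$.
\end{theorem}

In the plane this covers every $p>1$. We do not determine the best exponent in Theorem \ref{th:holder}, but the range of $p$ is optimal.

\begin{counterexample}\label{cex}
Let $n\ge3$. There are a bounded convex domain $\Omega$, a strictly convex $F$ satisfying \eqref{eq:coercive} for all $1<p\le n-1$, and a datum $\phi\in\bigcap_{\gamma<1}C^{0,\gamma}(\partial\Omega)$ such that the minimum in \eqref{eq:main} is finite, while every competitor that is H\"older continuous on $\overline\Omega$ has infinite energy.
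\end{counterexample}

\subsection{Key idea}
For linear equations, one can bound $|u(x)-\phi(z)|$ by solving one comparison problem for each radius $\rho$ around $z$ and integrating the solutions against $d\omega(\rho)$. See \cite{Maz18} for the Laplacian and \cite{Gru25} for stable operators. We also use one comparison problem per radius. As solutions cannot be added here, an infimum takes the place of the integral. The estimate we need is
\begin{equation}\label{eq:key}
|u(x)-\phi(z)|\le C\omega(\rho)+C\rho^{-\kappa}|x-z|\qquad\text{for every }0<\rho\le1 .
\end{equation}
As in \cite{BMT08,MT09}, we compare $u$ with a minimizer $v$ that has convex data on a larger domain. We choose $v$ to dominate all tangential translates of $u$ by distances up to $\rho$ at once. One large value of $u$ then makes $v$ large on a whole $(n-1)$-dimensional disc. On the other hand, the energy that $v$ spends to rise by $t$ above its datum is $O(t)$. These two facts give \eqref{eq:key}.

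For the lower bound we use Lagrangians of the form $G(\xi_n+|\xi'|)$. With $x_n$ as time, the Euler--Lagrange equation becomes a continuity equation, a structure familiar from first order mean field games \cite{LL07}. This lets us write down a subsolution whose flux is focused onto discs of radius $\rho$, where it reaches the order $\rho^{1-n}$.

\subsection{Related results}
For the bounded slope condition we refer to \cite{Sta63,Cel01}, and to \cite{BB16} for degenerate problems with lower order terms. Clarke \cite{Cla05} used dilations to prove local Lipschitz continuity under a one-sided slope condition. He also obtained global H\"older estimates in certain cases, namely on polyhedra and $C^{1,1}$ domains. A recent extension is \cite{GT25}. Extremal minimizers and the Haar--Rado principle in Sobolev spaces are studied in \cite{MT09,MT11}. Lemmas \ref{lem:comparison} and \ref{lem:haar} below are versions of these known tools.

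Stronger conclusions are possible when more is known about $F$. Global Lipschitz bounds for a large class of radial Lagrangians and $C^{1,1}$ data are proved in \cite{BMSV18}, and boundary regularity under $(p,q)$-growth is studied in \cite{IK22}. In the uniformly convex case we combine Clarke's dilations with an idea of Savar\'e \cite{Sav98}, who derived boundary regularity from the energy excess of a displaced minimizer.

\subsection{Outline}
Section \ref{sec:prelim} fixes the notation. Theorems \ref{th:main} and \ref{th:holder} are proved in Section \ref{sec:reg}. Section \ref{sec:cex} contains the constructions for Theorem \ref{th:sharp} and Counterexample \ref{cex}.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $d_x=\dist(x,\partial\Omega)$, and we put $R:=\max\{1,\diam\Omega\}$. The ball $B'_\rho\subset\R^{n-1}$ centered at the origin is identified with $B'_\rho\times\{0\}$. For a compact convex set $K$ let $S_K(x)=\max_{\xi\in K}\xi\cdot x$. A locally Lipschitz function $\psi$ on $\R^n$ satisfies $\nabla\psi\in K$ almost everywhere if and only if $\psi(x)-\psi(y)\le S_K(x-y)$ for all $x,y$.

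Let $D$ be bounded, open, and convex. Inequalities on $\partial D$ between Sobolev functions refer to traces, so $u\le v$ on $\partial D$ means $(u-v)_+\in W^{1,1}_0(D)$. A \emph{minimizer in $D$} is a function $u\in W^{1,1}(D)$ with $I(u;D)<\infty$ and $I(u;D)\le I(v;D)$ for all $v\in u+W_0^{1,1}(D)$. By \eqref{eq:coercive} it lies in $W^{1,p}(D)$. Minimality is preserved by restrictions, translations, and the addition of constants. Affine functions are minimizers by Jensen's inequality.

For functions of finite energy we have
\begin{equation}\label{eq:lattice}
I(\max\{u,v\};D)+I(\min\{u,v\};D)=I(u;D)+I(v;D).
\end{equation}
If a trace admits a competitor of finite energy, then its minimizers form a nonempty weakly compact subset of $W^{1,p}(D)$ by the direct method. By \eqref{eq:lattice} this set is closed under maxima and minima. Maximizing and minimizing $\int_Du$ over it yields the largest and the smallest minimizer.

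Replacing $u$ by $-u$ and $F(\xi)$ by $F(-\xi)$ preserves all our assumptions and exchanges the two extremal minimizers. We refer to this as \emph{reflection}.

Finally, we use that $x\mapsto d_x$ is concave on $\overline\Omega$, and Hardy's inequality for convex domains \cite{MMP98}:
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|v|^p}{d_x^p}\,dx\le\Big(\frac p{p-1}\Big)^p\int_\Omega|\nabla v|^p\,dx\qquad\text{for all }v\in W_0^{1,p}(\Omega).
\end{equation}

\section{Boundary regularity}\label{sec:reg}

We begin with the comparison principle.

\begin{lemma}\label{lem:comparison}
Let $D'\subset D$ be bounded, open, and convex, and let $v$ be the largest minimizer in $D$ for its trace.
\begin{enumerate}
\item[(i)] If $u$ is a minimizer in $D'$ and $u\le v$ on $\partial D'$, then $u\le v$ in $D'$.
\item[(ii)] If $\psi:\R^n\to\R$ is convex and $\psi\le v$ on $\partial D$, then $\psi\le v$ in $D$.
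\end{enumerate}
\end{lemma}

\begin{proof}
The function $\min\{u,v\}$ competes with $u$ in $D'$, so \eqref{eq:lattice} gives $I(\max\{u,v\};D')\le I(v;D')$. Hence $v+(u-v)_+\mathbf 1_{D'}$ is a minimizer in $D$ with the same trace as $v$. It cannot exceed $v$, which proves (i). Part (ii) follows because $\psi$ is a countable supremum of affine functions.
\end{proof}

Both regularity theorems rest on the next estimate.

\begin{proposition}\label{prop:barrier}
Let $K\subset\R^n$ be compact and convex, let $0<\eps\le1$, and assume $F\le T$ on $K+\overline{B_\eps(0)}$. Let $\psi:\R^n\to\R$ be convex with $\nabla\psi\in K$ almost everywhere, and let $u$ be a minimizer in $\Omega$ with $u\le\psi$ on $\partial\Omega$. Then, for all $z\in\partial\Omega$, all $0<\rho\le1$, and almost all $x\in\Omega$,
\begin{equation}\label{eq:barrier}
u(x)\le\sup_{B_{2\rho}(x)}\psi+C(n,p,R)\Big(\frac{T}{\eps\rho^{n-1}}\Big)^{\frac1{p-1}}|x-z| .
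\end{equation}
If $F$ is uniformly convex, then also
\begin{equation}\label{eq:barrier_uc}
u(x)\le\sup_{B_{2\rho}(x)}\psi+C(n,R,T,\eps)\,\rho^{-\frac{n-1}2}|x-z| .
\end{equation}
\end{proposition}

\begin{proof}
After a rigid motion, which also rotates $F$ and $K$, we have $z=0$ and $\Omega\subset\{x_n>0\}$. The cube $Q:=(-2R,2R)^{n-1}\times(0,4R)$ contains $\Omega+y$ for every $y\in B'_\rho$. Put $\delta(x):=\dist(x,\partial Q)$ for $x\in Q$. Then $|\{\delta\le s\}|\le c_1s$ for all $s>0$, where $c_1=2n(4R)^{n-1}$.

The function $\Psi(x):=\max_{|y|\le\rho}\psi(x+y)$ is convex, and $\nabla\Psi\in K$ almost everywhere. Let $v$ be the largest minimizer in $Q$ with trace $\Psi$, and set
\[
\ell:=\Psi-\eps\delta,\qquad w:=v-\ell\in W_0^{1,p}(Q).
\]
Lemma \ref{lem:comparison}(ii) gives $v\ge\Psi$. Thus, almost everywhere in $Q$,
\begin{equation}\label{eq:w}
w\ge\eps\delta\qquad\text{and}\qquad|\nabla\ell|^p\le F(\nabla\ell)\le T .
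\end{equation}
We choose a Borel representative of $w$ that is absolutely continuous on almost every vertical segment and vanishes at its lower end.
\smallskip

\emph{Step 1: a lower bound for the energy.} Let $y\in B'_\rho$. On $\partial(\Omega+y)$ we have $u(\cdot-y)\le\psi(\cdot-y)\le\Psi\le v$. Lemma \ref{lem:comparison}(i) and Fubini's theorem show that, for almost every $x\in\Omega$,
\[
u(x)\le v(x+y)\qquad\text{for almost every }y\in B'_\rho .
\]
Fix such a point $x$ and put $t:=u(x)-\sup_{B_{2\rho}(x)}\psi$. We may assume $t>0$. Since $\ell(x+y)\le\Psi(x+y)\le\sup_{B_{2\rho}(x)}\psi$, we get $w(x+y)\ge t$ for almost every $y\in B'_\rho$. Hence $\min\{w,t\}$ rises from $0$ to $t$ along almost every vertical segment of $P:=(x'+B'_\rho)\times(0,x_n)$. By H\"older's inequality,
\begin{equation}\label{eq:lower}
|B'_\rho|\,\frac{t^p}{x_n^{p-1}}\le\int_{P\cap\{w<t\}}|\nabla w|^p .
\end{equation}

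\emph{Step 2: proof of \eqref{eq:barrier}.} The function $\max\{v-t,\ell\}$ has trace $\Psi$. It equals $\ell$ on $\{w<t\}$ and $v-t$ elsewhere. The minimality of $v$ and \eqref{eq:w} give
\[
\int_{\{w<t\}}F(\nabla v)\le\int_{\{w<t\}}F(\nabla\ell)\le T\,|\{\delta\le t/\eps\}|\le\frac{c_1Tt}\eps .
\]
By \eqref{eq:coercive}, the right-hand side of \eqref{eq:lower} is therefore at most $2^pc_1Tt/\eps$. We divide by $t$, use $x_n\le|x|$, and obtain \eqref{eq:barrier}.
\smallskip

\emph{Step 3: proof of \eqref{eq:barrier_uc}.} Let $\theta:=x_n/(2R)\le1/2$ and $\lambda:=1-\theta$. Denote the center of $Q$ by $a$, and put $Q_\lambda:=a+\lambda(Q-a)=\{\delta>2R\theta\}$. For $y\in\overline{Q_\lambda}$ let $y^*:=a+(y-a)/\lambda$ and
\[
v_\lambda(y):=\lambda v(y^*)+\theta\Psi(a),\qquad\Psi_\lambda(y):=\lambda\Psi(y^*)+\theta\Psi(a).
\]
We have $y=\lambda y^*+\theta a$, and $\Psi$ is convex with Lipschitz constant at most $\sqrt T$. Hence
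\[
\Psi(y)\le\Psi_\lambda(y)\le\Psi(y)+2\sqrt T\,\theta\,|y-a| .
\]
Set $c_2:=\sqrt T\diam Q+2R$. It follows that $v_\lambda\ge\Psi$ in $Q_\lambda$ and $v_\lambda-c_2\theta\le\ell$ on $\partial Q_\lambda$. So the function
\[
V:=\max\{v_\lambda-c_2\theta,\ell\}\ \text{ in }Q_\lambda,\qquad V:=\ell\ \text{ in }Q\setminus Q_\lambda
\]
competes with $v$, and $\{V=\ell\}\subset\{\delta\le c_2\theta/\eps\}$. Since $I(v_\lambda;Q_\lambda)=\lambda^nI(v;Q)$ and $F\ge0$, we find
\[
I(V;Q)\le I(v;Q)+c_1c_2T\theta/\eps .
\]
We compare $v$ with $(v+V)/2$ and use \eqref{eq:uc}. This gives
\[
\int_Q|\nabla v-\nabla V|^2\le2\big(I(V;Q)-I(v;Q)\big)\le Cx_n .
\]
The set $P$ lies in $Q\setminus Q_\lambda$, where $v-V=w$. Thus \eqref{eq:lower} with $p=2$ yields $\rho^{n-1}t^2\le Cx_n^2$, which proves \eqref{eq:barrier_uc}.
\end{proof}

The translation argument of Haar and Rado carries boundary estimates into the interior.

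\begin{lemma}\label{lem:haar}
Let $u$ be an extremal minimizer and let $h,N\ge0$. Suppose that, for every $z\in\partial\Omega$, we have $|u(x)-\phi(z)|\le h+N|x-z|$ for almost all $x\in\Omega$. Then $|u(x)-u(y)|\le2h+N|x-y|$ for all Lebesgue points $x,y$ of $u$.
\end{lemma}

\begin{proof}
By reflection we may assume that $u$ is the largest minimizer. The hypothesis holds at every Lebesgue point and for all $z$. Fix $e\in\R^n$ such that $D:=\Omega\cap(\Omega-e)$ is nonempty. Given $x\in D$, let $\bar x$ be a nearest point of $\partial D$. One of $\bar x$ and $\bar x+e$ lies on $\partial\Omega$, and we take it as $z$. For almost every $x\in D$ this gives
\[
u(x+e)-u(x)\le2h+N|e|+2N\dist(x,\partial D).
\]
Hence $u(\cdot+e)-2h-N|e|\le u$ on $\partial D$. By Lemma \ref{lem:comparison}(i) the same holds in $D$. As $e$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
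Fix $z\in\partial\Omega$. The function $\tilde u(x):=u(x)-\phi(z)-\zeta_z\cdot(x-z)$ is a minimizer for
\[
\tilde F(\xi):=2^{p-1}\big(F(\xi+\zeta_z)+L^p\big).
\]
This Lagrangian satisfies \eqref{eq:coercive}, and it satisfies \eqref{eq:uc} if $F$ does. Let $L_1$ be the right derivative of $\omega$ at $2R$. Let $\tilde\omega$ agree with $\omega$ on $[0,2R]$ and continue affinely with slope $L_1$. By \eqref{eq:data}, the convex function $\psi(x):=L\tilde\omega(|x-z|)$ dominates $\tilde u$ on $\partial\Omega$. For $x\in\Omega$ and $0<\rho\le1$,
\[
\sup_{B_\rho(x)}\psi\le L\omega(\rho)+LL_1|x-z| .
\]
We apply Proposition \ref{prop:barrier} to $\tilde u$ and $\tilde F$, with $K=\overline{B_{LL_1}(0)}$, $\eps=1$, and radius $\rho/2$. Together with reflection, this gives
\[
|u(x)-\phi(z)|\le L\omega(\rho)+C\rho^{-\kappa}|x-z|\qquad\text{for almost all }x\in\Omega ,
\]
which is \eqref{eq:key}. By Lemma \ref{lem:haar}, $|u(x)-u(y)|\le2L\omega(\rho)+C\rho^{-\kappa}|x-y|$ at all Lebesgue points. We take the infimum over $\rho$ in both estimates. Since $\sigma_\kappa(t)\to0$ as $t\to0$, the function $u$ has a continuous representative on $\overline\Omega$ with the asserted properties.
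\end{proof}

We turn to H\"older data. A round cone that lies above $\phi$ and almost touches it may need a large slope, and $F$ is not controlled at large slopes. The next lemma provides cones adapted to the sublevel sets of $F$ instead. It is the only place where $p>n-1$ is used.

\begin{lemma}\label{lem:chord}
Let $p>n-1$ and $0<\gamma<1$, and let $u$ have finite energy and trace $\phi\in C^{0,\gamma}(\partial\Omega)$. Put $N:=\frac{8p(2n+1)}{\gamma(p-n+1)}$ and $K_h:=\{F\le h^{-N}\}$. There is $h_0>0$ such that
\[
\phi(y)-\phi(z)\le h+S_{K_h}(y-z)\qquad\text{for all }y,z\in\partial\Omega\text{ and }0<h<h_0 .
\]
\end{lemma}

\begin{proof}
The constants $c$, $C$, and $h_0$ may depend on everything except $y$, $z$, and $h$. Set
\[
\eta:=h^{2/\gamma},\qquad\delta:=\eta^{4p/(p-n+1)},
\]
so that $\delta\le\eta\le h^2$ and $h^{-N}=\delta^{-2n-1}$. For small $h$ we have $0\in K_h$, so we may assume that $k:=\phi(y)-\phi(z)>h$. Then $l:=|y-z|\ge ch^{1/\gamma}\ge\eta$. Let $e:=(y-z)/l$ and $\bar x:=(y+z)/2$. It suffices to find $\xi\in\R^n$ with
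\begin{equation}\label{eq:xi}
F(\xi)\le C\delta^{-2n}\qquad\text{and}\qquad(1+\eta)\,l\,\xi\cdot e\ge k-Ch^2 .
\end{equation}
Indeed, $k\le\osc\phi$, so for small $h$ this implies $\xi\in K_h$ and $\xi\cdot(y-z)\ge k-h$.
\smallskip

\emph{Case 1: $d_{\bar x}\ge\delta$.} Let $b\perp e$ with $|b|<\eta\delta$, and put $z^\pm:=z+b\pm\frac12\eta le$. Then $\bar x\pm b/\eta\in\Omega$ and
\[
z^+=(1-\eta)z+\eta(\bar x+b/\eta),\qquad(1+\eta)z=z^-+\eta(\bar x-b/\eta).
\]
By convexity, $z^+\in\Omega$ and $z^-\notin\overline\Omega$. The same argument applies at $y$. So the line $z+b+\R e$ meets $\Omega$ in a segment whose length lies between $(1-\eta)l$ and $(1+\eta)l$, and whose endpoints are within $C\eta$ of $z$ and $y$.

For almost every $b$, the integral of $\partial_eu$ over this segment is the difference of the values of $\phi$ at its endpoints. It is thus at least $k-C\eta^\gamma=k-Ch^2$. Let $P$ be the union of the segments and $\xi:=\fint_P\nabla u$. We have $|P|\ge cl(\eta\delta)^{n-1}\ge c\delta^{2n}$, and Jensen's inequality gives $F(\xi)\le I(u)/|P|$. Hence \eqref{eq:xi} holds.
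\smallskip

\emph{Case 2: $d_{\bar x}<\delta$.} By concavity, $d_x<2\delta$ on $[z,y]$. Fix a ball $B_{r_0}(x_0)\subset\Omega$. Let $P$ be the open circular cylinder of radius $\delta r_0$ with axis $(1-\delta)[z,y]+\delta x_0$. Then $P\subset\Omega$ by convexity, and $d_x\le C\delta$ on $P$. Let $P_z$ and $P_y$ be its two end pieces of length $\eta l$. They satisfy
\[
P_z\subset B_{C\eta}(z),\qquad|P_z|\ge c\eta^2\delta^{n-1},\qquad P_y=P_z+l'e\ \text{ with }l':=(1-\delta-\eta)l .
\]
Since $t^\gamma\le\eta^\gamma+\eta^{\gamma-1}t$ for $t\ge0$, the function
\[
v(x):=\Big(|u(x)-\phi(z)|-[\phi]_{C^{0,\gamma}}\big(\eta^\gamma+\eta^{\gamma-1}|x-z|\big)\Big)_+
\]
belongs to $W_0^{1,p}(\Omega)$, and $\|\nabla v\|_{L^p}\le C/\eta$. By H\"older's inequality and \eqref{eq:hardy},
\[
\fint_{P_z}v\le C\delta\,|P_z|^{-1/p}\eta^{-1}\le C\eta^{-3}\delta^{1-\frac{n-1}p}=C\eta .
\]
Therefore $\fint_{P_z}|u-\phi(z)|\le Ch^2$. In the same way, $\fint_{P_y}|u-\phi(y)|\le Ch^2$. Define
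\[
\xi:=\fint_0^{l'}\fint_{P_z}\nabla u(x+se)\,dx\,ds .
\]
Then $l'\,\xi\cdot e=\fint_{P_y}u-\fint_{P_z}u\ge k-Ch^2>0$, and $F(\xi)\le I(u)/|P_z|$ by Jensen's inequality. This proves \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Let $h<\min\{h_0,1\}$ be so small that $\overline{B_1(0)}\subset K_h$, and fix $z\in\partial\Omega$. Multiplying the inequality of Lemma \ref{lem:chord} by $1-h$, we see that
\[
\psi(x):=\phi(z)+(1+\osc\phi)h+(1-h)S_{K_h}(x-z)
\]
dominates $\phi$ on $\partial\Omega$. This function is convex, and its gradient lies in $K:=(1-h)K_h$. By \eqref{eq:coercive} its Lipschitz constant is at most $h^{-N}$. Moreover, $K+\overline{B_h(0)}\subset K_h$ by convexity.

We apply \eqref{eq:barrier} with $T=h^{-N}$, $\eps=h$, and $\rho=h^{N+1}$. Together with reflection, this gives
\[
|u(x)-\phi(z)|\le Ch+Ch^{-N'}|x-z|,\qquad N':=\max\Big\{N,\frac{n(N+1)}{p-1}\Big\},
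\]
for all small $h$. By Lemma \ref{lem:haar}, $|u(x)-u(y)|\le Ch+Ch^{-N'}|x-y|$ at all Lebesgue points. In particular, $u$ is bounded. For small $|x-y|$ we choose $h=|x-y|^\alpha$ with $\alpha:=1/(N'+1)$, which completes the proof.
\end{proof}

\section{Counterexamples}\label{sec:cex}

To prove Theorem \ref{th:sharp}, we first prescribe a profile on the $x_n$-axis. We then build a Lagrangian for which this profile extends to a subsolution.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We treat both assertions together. Thus $\kappa=\frac{n-1}{p-1}$ in the first case, while $\omega(t)=t$, $p=2$, and $\kappa=\frac{n-1}2$ in the second. Note that a gauge is superadditive and locally bi-Lipschitz on $(0,\infty)$.
\smallskip

\emph{Step 1: the profile.} Let $t_0:=1/2$ and $m_0:=1$. For $k\ge1$ we choose $\rho_k>0$ inductively and put
\[
m_k:=\Big(\frac{t_{k-1}}{14\rho_k}\Big)^\kappa,\qquad t_k:=\frac{\omega(\rho_k)}{m_k}.
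\]
As $\rho_k\to0$ we have $m_k\to\infty$ and $t_k/\rho_k\to0$. So we can arrange that
\begin{equation}\label{eq:choice}
t_k\le\rho_k\le\frac{t_{k-1}}{14},\qquad m_k\ge2m_{k-1},\qquad\iota(t_k)\Big(1+\Big(\frac{14}{t_{k-1}}\Big)^\kappa\Big)\le\frac1k .
\end{equation}
The intervals $J_k:=[t_k,2t_k]$, $k\ge1$, are disjoint subsets of $(0,t_0)$. For $t>0$ define
\begin{gather*}
b(t):=\omega(t^2)\mathbf 1_{(0,t_0]}(t)+\sum_{k\ge1}\frac{m_k}{t_k}\mathbf 1_{J_k}(t),\\
M(t):=\int_t^\infty b(\tau)\,d\tau,\qquad H(t):=\int_0^t\tau b(\tau)\,d\tau,\\
W(t):=H(t)+tM(t),\qquad r(t):=\omega^{-1}(H(t)).
\end{gather*}
Since $\rho_{j+1}\le\rho_j/14$, we have for $t\le t_{k-1}$
\[
H(t)\le\omega(t^2)+\frac32\sum_{j\ge k}\omega(\rho_j)\le\omega(t^2)+3\omega(\rho_k)\le\omega(t^2+3\rho_k).
\]
In other words,
\begin{equation}\label{eq:r}
r(t)\le t^2+3\rho_k\qquad\text{for }0<t\le t_{k-1}.
\end{equation}
In particular, $r_0:=r(t_0)<1/2$. The map $r:(0,t_0]\to(0,r_0]$ is increasing and $M:(0,t_0]\to[0,\infty)$ is decreasing. Both are locally bi-Lipschitz bijections. Also, $W(t)=\int_0^\infty\min\{t,\tau\}b(\tau)\,d\tau$, so $W'=M$ and $W(0+)=0$. Finally,
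\begin{equation}\label{eq:W}
W(t_k)\ge t_km_k=\omega(\rho_k).
\end{equation}

\emph{Step 2: the Lagrangian.} Put
\[
q(t):=\exp\Big((n-1)\int_{\min\{t,t_0\}}^{t_0}\frac{d\tau}{\tau+r(\tau)}\Big).
\]
For $\tau\le t_{k-1}$, \eqref{eq:r} gives $\frac1{\tau+r(\tau)}\ge\frac1{\tau+3\rho_k}-1$. We integrate over $[2\rho_k,t_{k-1}]$ and use $5e<14$ to get
\begin{equation}\label{eq:q}
q(t)\ge\Big(\frac{t_{k-1}}{14\rho_k}\Big)^{n-1}=m_k^{(n-1)/\kappa}\qquad\text{for }0<t\le2t_k .
\end{equation}
Define $G:\R\to\R$ by $G(0)=0$ and
\[
G'(m):=e^m\ \text{ for }m\le0,\qquad G'(M(t)):=q(t)\ \text{ for }t>0 .
\]
Then $G'$ is positive, strictly increasing, and locally Lipschitz, and $G\ge-1$. For $t\in[2t_{k+1},2t_k]$ we have $M(t)\le\omega(1)+2m_k$, while $q(t)\ge m_k^{p-1}$ in both cases by \eqref{eq:q}. Hence $G'(m)\ge cm^{p-1}$ for all large $m$.

Let $L$ be the Lipschitz constant of $\omega$ on $[0,R]$, and set
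\[
F_0(\xi):=G(\xi_n+|\xi'|)+|\xi'|^p+(-\xi_n-L)_+^p .
\]
Each term is convex, and $F_0(\xi)\ge c|\xi|^p-C$. If $F_0$ is affine on a segment, then the second term forces $\xi'$ to be constant on it, and the first term then forces $\xi_n$ to be constant. So $F_0$ is strictly convex.

In the second case we also need a lower bound for $G''$. For almost every $t<t_0$,
\[
G''(M(t))=\frac{(n-1)\,q(t)}{(t+r(t))\,b(t)} .
\]
Outside the intervals $J_k$ this is at least $1$. On $J_k$ we have $t+r(t)\le6\rho_k$, $b(t)\le2m_k^2/\rho_k$, and $q(t)\ge m_k^2$, so it is at least $1/12$. Thus $G''\ge c>0$ almost everywhere on $[-L,\infty)$. On $\{\xi'\ne0\}$ the function $F_0$ is locally $C^{1,1}$, and almost everywhere
\[
D^2F_0(\xi)\eta\cdot\eta\ge G''(\xi_n+|\xi'|)\Big(\eta_n+\frac{\xi'\cdot\eta'}{|\xi'|}\Big)^2+2|\eta'|^2+2\eta_n^2\mathbf 1_{\{\xi_n<-L\}}\ge c'|\eta|^2 .
\]
The singular part of the Hessian of a convex function is nonnegative. Hence $F_0-\frac{c'}2|\xi|^2$ is convex.

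For large $A$ the Lagrangian $F:=AF_0+A^2$ therefore satisfies \eqref{eq:coercive}, and in the second case also \eqref{eq:uc}. It has the same minimizers as $F_0$. Let $u$ be the unique minimizer with datum $\omega(|x|)$. This datum is Lipschitz on $\partial\Omega$, so $u\in C(\overline\Omega)$ by Theorem \ref{th:main}.
\smallskip

\emph{Step 3: the subsolution.} Write $t=x_n>0$ and $s=|x'|$. We split the upper half-space into the core $\{s\le t+r(t)\}$ and the outer region $\{s>t+r(t)\}$. Define
\begin{align*}
\tau&:=\min\{t,t_0\},& w&:=W(t)&&\text{in the core},\\
\tau&:=r^{-1}(\min\{s-t,r_0\}),& w&:=\omega(s-t)+tM(\tau)&&\text{in the outer region},
\end{align*}
where $r^{-1}$ takes values in $(0,t_0]$. The definitions agree on the interface, so $\tau$ and $w$ are locally Lipschitz in $\{t>0\}$.

Where $r(t)<s-t<r_0$, we have $\tau>t$ and $H(\tau)=\omega(s-t)$. Since $H'(\tau)=-\tau M'(\tau)$, it follows that $\partial_s(M(\tau))=-\omega'(s-t)/\tau$ there. Hence, almost everywhere,
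\[
w_s=\begin{cases}0&\text{if }s-t<r(t),\\ \omega'(s-t)\,(1-t/\tau)&\text{if }r(t)<s-t<r_0,\\ \omega'(s-t)&\text{if }s-t>r_0,\end{cases}
\qquad\text{and}\qquad w_t+w_s=M(\tau).
\]
In particular, $w_s$ is nonnegative and nondecreasing in $s$. In $\Omega$ we have $w_s\le L$, and so $w_t\ge-L$.

Consider the locally bounded vector fields
\[
Z:=q(\tau)\Big(\frac{x'}{\max\{s,t+r(t)\}},\,1\Big),\qquad Y:=\Big(p\,w_s^{p-1}\frac{x'}s,\,0\Big).
\]
The vector $x'/\max\{s,t+r(t)\}$ is a subgradient of $|\cdot|$ at $\nabla_{x'}w$, and $q(\tau)=G'(w_t+|\nabla_{x'}w|)$. The third term of $F_0$ is minimal at $\nabla w$. Therefore
\begin{equation}\label{eq:subgradient}
Z+Y\in\partial F_0(\nabla w)\qquad\text{almost everywhere in }\Omega .
\end{equation}

The field $Z$ is locally Lipschitz. In the core, the definition of $q$ gives
\[
\operatorname{div}Z=q'(t)+\frac{(n-1)\,q(t)}{t+r(t)}\ge0 .
\]
In the outer region $q(\tau)$ depends only on $s-t$, so $\operatorname{div}Z=(n-2)q(\tau)/s\ge0$. For fixed $t$, the field $Y$ is the $x'$-gradient of the convex function $x'\mapsto\int_0^{|x'|}p\,w_s^{p-1}\,ds$. We conclude that
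\begin{equation}\label{eq:div}
\operatorname{div}(Z+Y)\ge0\qquad\text{in the sense of distributions in }\{t>0\}.
\end{equation}

\emph{Step 4: comparison.} Since $M(\tau)\le M(t)$, we have $w\le W(t)+\omega(s)$. Since $w$ is nondecreasing in $s$ and equals $\omega(s-t)$ for $s\ge t+r_0$, we also have $w\le\omega(\max\{s,r_0\})$. We use the first bound at boundary points with $x_n=0$. At all other boundary points $|x|\ge1$, and we use the second. This gives
\[
\limsup_{\Omega\ni x\to z}w(x)\le\omega(|z|)=u(z)\qquad\text{for every }z\in\partial\Omega .
\]
For $\eps>0$ the function $\varphi:=(w-u-\eps)_+$ thus has compact support in $\Omega$ and belongs to $W^{1,1}_0(\Omega)$. By \eqref{eq:subgradient}, \eqref{eq:div}, and mollification of $\varphi$,
\[
\int_\Omega\big(F_0(\nabla u)-F_0(\nabla u+\nabla\varphi)\big)=\int_{\{\varphi>0\}}\big(F_0(\nabla u)-F_0(\nabla w)\big)\ge-\int_\Omega(Z+Y)\cdot\nabla\varphi\ge0 .
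\]
Uniqueness of the minimizer forces $\varphi=0$. Letting $\eps\to0$, we obtain $u\ge w$.

By \eqref{eq:W}, $u(t_ke_n)-u(0)\ge\omega(\rho_k)$. On the other hand,
\[
\sigma_\kappa(t_k)\le\omega(\rho_k)+t_k\rho_k^{-\kappa}=\omega(\rho_k)\Big(1+\Big(\frac{14}{t_{k-1}}\Big)^\kappa\Big).
\]
By \eqref{eq:choice}, the quotient in \eqref{eq:sharp} is at least $k$ at $t=t_k$.
\end{proof}

The last example shows that Case 2 of Lemma \ref{lem:chord} breaks down for $p=n-1$. The boundary will contain a segment along which the datum can be steep at very little cost in energy.

\begin{proof}[Proof of Counterexample \ref{cex}]
Let $m:=n-1\ge2$ and write $x'=(x'',x_m)\in\R^{m-1}\times\R$. The function
\[
g(x'):=|x''|\,e^{|x''|/x_m},\qquad x_m>0,
\]
is convex, because it equals $x_m\Gamma(x''/x_m)$ with the convex function $\Gamma(y)=|y|e^{|y|}$. Hence
\[
D:=\{x':0<x_m<1,\ g(x')<1\},\qquad\Omega:=\{x:x'\in D,\ g(x')<x_n<1\}
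\]
are bounded, open, and convex. On $D$ we have $|x''|^2<x_m$. It follows that $\partial\Omega\cap\{x_m=0\}$ is the segment $[0,e_n]$.

For $k\ge1$ set
\[
a_k:=4^k,\quad\rho_k:=2^{-k^2-4},\quad\delta_k:=\rho_k^k,\quad h_k:=4a_k\rho_k,\quad z_k:=\tfrac12+2^{-k-2}.
\]
The balls $B^k:=B_{\rho_k}(z_ke_n)$ have disjoint closures and lie in $\{|x'|<\frac1{32},\ \frac12<x_n<\frac34\}$. We define
\begin{gather*}
\phi_k(x):=4a_k\big(\rho_k-|x-z_ke_n|\big)_+,\qquad\phi:=\sum_{k\ge1}\phi_k,\\
f(a):=\sum_{k\ge1}\delta_k^{-m}(a-a_k)_+,\qquad F(\xi):=1+|\xi|^m+f(\xi_n).
\end{gather*}
Since $\sum_ka_k\rho_k^{1-\gamma}<\infty$, we have $\phi\in C^{0,\gamma}(\R^n)$ for every $\gamma<1$. The Lagrangian $F$ is finite and strictly convex, and it satisfies \eqref{eq:coercive} for all $1<p\le m$.
\smallskip

\emph{Step 1: a competitor of finite energy.} Let $E:=\{x'\in D:g(x')>\frac14,\ |x'|<\frac1{32}\}$. For $x'\in E$ put $s=|x''|$ and $y=s/x_m$. From $\frac14<se^y<1$ we get $1<y<\log(1/s)$, and hence $|x'|\le2s$. Therefore
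\begin{equation}\label{eq:g}
|\nabla g(x')|\le(1+y+y^2)e^y\le\frac{6\log^2(2/|x'|)}{|x'|}\qquad\text{on }E .
\end{equation}
With $\chi(x'):=\min\{1,(2-|x'|)_+\}$, define
\[
\Phi_k(x'):=\max\big\{\phi_k(x',g(x')),\ h_k\chi(x'/\delta_k)\big\},\qquad U_k(x):=\min\{\phi_k(x),\Phi_k(x')\}.
\]
We have $\Phi_k=h_k$ for $|x'|\le\delta_k$, and $\phi_k(x',g(x'))=0$ outside $E$. By \eqref{eq:g}, $\Phi_k$ is Lipschitz on the convex set $D$, and
\[
\int_D|\nabla\Phi_k|^m\,dx'\le Ca_k^m\log^{2m+1}(2/\delta_k).
\]
So $U_k$ is Lipschitz on $\Omega$ and vanishes outside $B^k$. A point of $\partial\Omega\cap B^k$ satisfies $x_n=g(x')$ or $x'=0$. In both cases $\Phi_k(x')\ge\phi_k(x)$, so $U_k=\phi_k$ on $\partial\Omega$.

If $|x'|>2\delta_k$, then $U_k$ is nonincreasing in $x_n$. Indeed, it equals $\phi_k(x',g(x'))$ for $g(x')<x_n\le z_k$, and $\phi_k$ is nonincreasing in $x_n$ for $x_n\ge z_k$. Thus $f(\partial_nU_k)$ vanishes outside a set of measure at most $C\delta_k^m\rho_k$. On that set it is at most $f(4a_k)\le4ka_k\delta_k^{-m}$. Altogether,
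\[
\int_\Omega\big(|\nabla U_k|^m+f(\partial_nU_k)\big)\le C\rho_k\big(a_k^m\log^{2m+1}(2/\delta_k)+ka_k\big).
\]
The right-hand side is summable, because $\log(2/\delta_k)\le Ck^3$. The $U_k$ have disjoint supports, so $\sum_kU_k$ has finite energy and trace $\phi$.
\smallskip

\emph{Step 2: H\"older competitors have infinite energy.} Let $u\in W^{1,1}(\Omega)\cap C^{0,\alpha}(\overline\Omega)$, $\alpha>0$, have trace $\phi$. Put $r:=c\,h_k^{1/\alpha}$, where $c>0$ is so small that $[u]_{C^{0,\alpha}}(3c)^\alpha\le1/4$. Let $B'\subset\R^m$ be the ball of radius $r$ centered at $(0,2r)$. On $B'$ we have $|x''|<r<x_m$, so $g<3r$. For large $k$ the cylinder $P:=B'\times(z_k-\rho_k,z_k)$ therefore lies in $\Omega$.

The top of $P$ is within distance $3r$ of the boundary point $z_ke_n$, where $\phi=h_k$. Its bottom is within distance $3r$ of $(z_k-\rho_k)e_n$, where $\phi=0$. Hence $\fint_P\partial_nu\ge h_k/(2\rho_k)=2a_k$. By Jensen's inequality,
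\[
I(u)\ge|P|\,f(2a_k)\ge c'\rho_k\,h_k^{m/\alpha}\,\delta_k^{-m}\ge c'\rho_k^{\,1+m/\alpha-km}.
\]
Letting $k\to\infty$, we find $I(u)=\infty$.
\end{proof}

\end{document}
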